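\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\def\co{\colon\thinspace}
\newcommand{\Xb}{\overline{X}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\PU}{\mathrm{PU}(2,1)}
\newcommand{\PSL}{\mathrm{PSL}(2,\mathbb R)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{\bf Pinching a separating curve\\
in the complex hyperbolic plane:\\
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Belegradek's theorem that a separating
simple closed curve on a closed surface becomes parabolic under some
geometrically finite embedding of the surface group into $\PU$, with
quotient the tangent bundle of the surface and with zero Toledo invariant.
\end{abstract}

\section{Introduction}

A discrete subgroup of $\PU$ is often studied by means of a fundamental
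domain, and such domains are awkward to build because the complex
hyperbolic plane $X=\mathbf H^2_{\mathbb C}$ has no totally geodesic
real hypersurfaces. This note treats a family of examples for which
two explicit functions can take the place of a fundamental domain.

Throughout, $M$ is a closed orientable surface of genus at least $2$,
and $\pi=\pi_1(M)$. The basic invariant of a representation
$\rho\co\pi\to\PU$ is the Toledo invariant $\tau(\rho)$~\cite{Tol}.
Goldman, Kapovich and Leeb~\cite{GKL} realized all its even values by
convex cocompact embeddings of $\pi$, and Goldman asked whether a
discrete embedding of $\pi$ has to be convex cocompact.
Belegradek~\cite{Bel} showed that it does not.

\begin{thm}[Belegradek]\label{main}
Suppose that $\gamma\in\pi\setminus\{1\}$ is represented by a separating
simple closed curve. Then $\pi$ has a discrete faithful representation
$\rho$ into $\PU$ with the following properties: $\rho(\pi)$ is
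geometrically finite, its maximal parabolic subgroups are the conjugates
of $\langle\rho(\gamma)\rangle$, the manifold $X/\rho(\pi)$ is
diffeomorphic to the total space of the tangent bundle of $M$, and
$\tau(\rho)=0$.
\end{thm}

Examples of another kind, whose parabolic elements are not represented by
simple curves, were recently given by Remfort-Aurat~\cite{Rem}.

The representation we use is Belegradek's. It amalgamates two one-cusped
Fuchsian groups which preserve totally real planes that differ by a
large vertical translation. In~\cite{Bel} it is analyzed by interpolating
between the sides of two fundamental sets and applying Maskit's combination
theorem. A plane bundle is then assembled from three pieces, its Euler
number is found by doubling, and $\tau$ is found by a rescaling argument
based on the theorem that $\tau\in\frac23\mathbb Z$.

None of these steps is needed here. We regard a point of $X$ as a quadratic
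polynomial. Our first function is the root of this polynomial in the upper
half plane. It pulls back Shimizu's lemma to a pair of ping-pong sets, and
these give discreteness and geometrical finiteness. Our second function is
a proper function on $X/\rho(\pi)$ whose only critical points form a
nondegenerate minimum along a closed {\it Lagrangian} surface. This gives
the diffeomorphism type and the Toledo invariant at the same time.

Several ingredients are borrowed. The description of the projective plane
by quadratic polynomials is classical. The ping-pong argument, and the use
of infinite words to detect conical limit points, follow
Maskit~\cite[Chapter~VII]{Mas}. Traaseth and Weisman~\cite{TW} have proved a
general combination theorem of this type for geometrically finite
convergence groups; we do not use it, since our case takes only a few lines.
Our Lagrangian surface is a version of the zero section in~\cite{Bel}, which
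also consists of two totally real pieces and an annulus. Normal bundles of
(minimal) Lagrangian surfaces were used by Loftin and McIntosh~\cite{LM} to
study representations near the $\mathbb R$-Fuchsian ones.

\section{Quadratic polynomials and the Siegel domain}
\label{sec: model}

Identify $\mathbb C^3$ with the space of polynomials $a\xi^2+b\xi+c$, and put
\[\Delta=b^2-4ac,\qquad Q=|b|^2-4\re(a\bar c).\]
The Hermitian form $Q$ has signature $(2,1)$, so $X$ and its closure $\Xb$
are the subsets $\{Q<0\}$ and $\{Q\le 0\}$ of the projective plane
(see~\cite{Gol}). The only point of $\Xb$ with $a=0$ is the class of the
constants, which we call $\infty$. Any other point is represented by a
unique polynomial
\[(\xi-z)^2+w,\qquad z=x+iy,\quad w=h+it.\]
For this polynomial $\Delta=-4w$ and $Q=-4u$, where
\[u=h-2y^2.\]
Thus $X=\{u>0\}$ and $\Xb\setminus\{\infty\}=\{u\ge0\}$. The K\"ahler form
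$\omega$ of $X$ is a constant multiple of $dd^c\log u$.

Viewing polynomials as binary quadratic forms, we let $\PSL$ act on them by
substitution, so that roots are moved by M\"obius transformations. The action
is real and preserves $\Delta$, hence it preserves $Q$. This embeds $\PSL$ in
$\PU$ as a subgroup which leaves invariant the totally geodesic plane
$\Sigma=\{y=t=0\}\subset X$ and the function
\begin{equation}\label{inv}
|\Delta/Q|^2=|w|^2/u^2 .
\end{equation}
The translation $\xi\mapsto\xi+1$ becomes the parabolic element
$T(z,w)=(z+1,w)$. For real $r$, the linear map $(a,b,c)\mapsto(a,b,c+ira)$
preserves $Q$. So the vertical translation $(z,w)\mapsto(z,w+ir)$ belongs to
$\PU$, and it commutes with $T$.

Using the principal square root, define
\[\zeta(z,w)=z+i\sqrt w,\qquad \zeta(\infty)=\infty .\]

\begin{lem}\label{root}
The map $\zeta$ from $\Xb$ to $\{\im\xi\ge0\}\cup\{\infty\}$ is
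$\PSL$-equivariant. On $\Xb\setminus\{\infty\}$ it is continuous and satisfies
\[\tfrac15\,|w|^{1/2}\le\im\zeta\le2\,|w|^{1/2}.\]
\end{lem}

\begin{proof}
Continuity is clear because $h\ge0$. Write $\sqrt w=\alpha+i\beta$ with
$\alpha\ge0$. From $\alpha^2-\beta^2=h\ge2y^2$ we get $|y|\le\alpha/\sqrt2$
and $\alpha\le|w|^{1/2}\le\sqrt2\,\alpha$. The inequalities follow, since
$\im\zeta=\alpha+y$ and $(1-1/\sqrt2)/\sqrt2>1/5$. The other root
$z-i\sqrt w$ of the polynomial has imaginary part $y-\alpha$, which is
negative unless $w=0$, in which case the two roots coincide. So $\zeta$ is the
only root in the closed upper half plane (a constant having the double root
$\infty$), and this implies equivariance.
\end{proof}

In particular, $\zeta$ identifies $\Sigma$ with the upper half plane, and
$\zeta^{-1}(\mathbb R\cup\{\infty\})$ is the circle
$\partial\Sigma=\{w=0\}\cup\{\infty\}$.

\section{The construction}

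The curve representing $\gamma$ cuts $M$ into surfaces $M_1$, $M_2$ of
positive genus, and $\pi=\pi_1(M_1)*_{\langle\gamma\rangle}\pi_1(M_2)$.
For $m\in\{1,2\}$, a complete hyperbolic metric of finite area on the interior
of $M_m$ identifies $\pi_1(M_m)$ with a lattice $G_m<\PSL$ having one cusp.
After conjugating in $\mathrm{PGL}(2,\mathbb R)$ we may assume that $\gamma$
corresponds to $T$, which then generates the stabilizer of $\infty$ in $G_m$.
We need three classical facts about the action of $G_m$ on the upper half
plane; see~\cite{Bea, Mas}.
\begin{itemize}
\item[(G1)] (Shimizu's lemma.) Each element of $G_m\setminus\langle T\rangle$
maps $\{\im\xi>1\}\cup\{\infty\}$ into $\{\im\xi\le1\}$.
\item[(G2)] The set $\Theta_m$ of points whose whole orbit lies in
$\{0<\im\xi<2\}$ is open, and there is $\delta\in(0,1)$ such that every orbit
in $\{\im\xi>0\}$ meets $\{\im\xi\ge\delta\}$. (Indeed, $\Theta_m/G_m$ is the
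precompact complement of a closed cusp neighborhood.)
\item[(G3)] Each point of $\mathbb R\cup\{\infty\}$ is a conical limit point of
$G_m$ or lies in $G_m\infty$.
\end{itemize}

Let $V_1$ and $V_2$ be the vertical translations by $101$ and $-101$, and set
\[\Gamma_m=V_mG_mV_m^{-1},\qquad w_m=w\circ V_m^{-1},\qquad
\zeta_m=\zeta\circ V_m^{-1}.\]
Thus $w_1=w-101i$, $w_2=w+101i$, and $\zeta_m$ is equivariant for the
isomorphism $\Gamma_m\cong G_m$. Both isomorphisms $\pi_1(M_m)\to\Gamma_m$
send $\gamma$ to $T$, so they define a representation $\rho\co\pi\to\PU$.
Write $\Gamma=\rho(\pi)$.

The whole argument takes place in the following $T$-invariant subsets of $\Xb$:
\[B_m=\{p\ne\infty\co\im\zeta_m(p)\le1\},\qquad
O_m=\zeta_m^{-1}(\Theta_m),\]
\[A=\Xb\setminus(B_1\cup B_2),\qquad D=A\cup O_1\cup O_2 .\]
The set $B_m$ is closed in $\Xb\setminus\{\infty\}$, and $O_m$ is open and
$\Gamma_m$-invariant. Hence $D\setminus\{\infty\}$ is open in $\Xb$.
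By Lemma~\ref{root},
\begin{equation}\label{disc}
B_m\cup O_m\subset\{\im\zeta_m<2\}\subset\{|w_m|<100\}.
\end{equation}
Consequently $B_1\cup O_1$ is disjoint from $B_2\cup O_2$, and
$D\cap B_m\subset O_m$. Also $B_m\cap\{0\le x\le1\}$ is compact, because
$2y^2\le h$. We fix the base point $o=(0,1)\in X$. Both $o$ and $\infty$
lie in $A\setminus(O_1\cup O_2)$.

\section{Discreteness and faithfulness}

We let $\pi$ act on $\Xb$ through $\rho$. Every
$g\in\pi\setminus\langle\gamma\rangle$ is a {\it reduced word} $g_n\cdots g_1$,
where $n\ge1$, $g_j\in\pi_1(M_{m_j})\setminus\langle\gamma\rangle$, and
$m_{j+1}\ne m_j$. By (G1), $g_j$ maps the complement of $B_{m_j}$ into
$B_{m_j}$. Since $B_1$ and $B_2$ are disjoint, induction gives
\begin{equation}\label{pp}
g_n\cdots g_1(\Xb\setminus B_{m_1})\subset B_{m_n}.
\end{equation}

\begin{lem}\label{ident}
If $g\in\pi\setminus\langle\gamma\rangle$ and both $p$ and $gp$ lie in $D$,
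then $g\in\pi_1(M_m)$ and $p\in O_m$ for some $m$.
\end{lem}

\begin{proof}
Write $g=g_n\cdots g_1$ as a reduced word. We claim that $p\in O_{m_1}$.
Otherwise $p\notin B_{m_1}$, so $gp\in D\cap B_{m_n}\subset O_{m_n}$
by~\eqref{pp}, and therefore $g_n^{-1}gp\in O_{m_n}$. For $n=1$ this
contradicts $p\notin O_{m_1}$. For $n>1$ it contradicts
$g_n^{-1}gp\in B_{m_{n-1}}$, which holds by~\eqref{pp}. The claim follows.

Now $g_1p\in O_{m_1}\subset D$. If $n>1$, the claim applied to the point
$g_1p$ and the word $g_n\cdots g_2$ gives $g_1p\in O_{m_2}$, which is
impossible. So $n=1$.
\end{proof}

\begin{thm}\label{thm: discrete}
The representation $\rho$ is faithful and discrete, and the stabilizer of
$\infty$ in $\Gamma$ is $\langle T\rangle$.
\end{thm}

\begin{proof}
By Lemma~\ref{ident}, only the powers of $\gamma$ can move $o$ or $\infty$ into
$D$. This proves the theorem, because $D$ is a neighborhood of $o$ and
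$\langle\gamma\rangle$ acts faithfully and discretely.
\end{proof}

From now on we identify $\pi$ with $\Gamma$. Being torsion free, it acts freely
on $X$, and $N=X/\Gamma$ is a K\"ahler manifold.

\section{Geometrical finiteness}

Let $\Lambda$ be the limit set of $\Gamma$. A point $p\in\partial X$ is a
{\it conical limit point} if infinitely many points of $\Gamma o$ lie within
bounded distance of the ray $[o,p)$. A parabolic fixed point $p$ is
{\it bounded} if its stabilizer acts cocompactly on $\Lambda\setminus\{p\}$.
Geometrical finiteness means that every limit point is of one of these two
types~\cite{Bow}. A parabolic fixed point is never
conical~\cite[Theorem~3A]{Tuk}.

\begin{lem}\label{cover}
If the orbit of a point $p\in\Xb$ misses $D$, then $p$ is a conical limit
point. In particular, every orbit in $X$ meets $D$.
\end{lem}

\begin{proof}
Suppose first that $\Gamma p$ meets a circle $V_m(\partial\Sigma)$. As
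$\infty\in D$, fact (G3) shows that $p$ is equivalent to a conical limit point
of $\Gamma_m$, and we are done.

Otherwise, for every $q\in\Gamma p$ and each $m$, the point $\zeta_m(q)$ lies
in the open upper half plane and outside $\Theta_m$. Hence some
$g\in\Gamma_m$ satisfies $\im\zeta_m(gq)\ge2$. Then $gq$ is in neither $B_m$
nor $A$, so $gq\in B_{3-m}$. Multiplying $g$ on the left by a power of $T$,
we can also arrange that $0\le x(gq)\le1$.

Since $p\notin A$, we may assume by symmetry that $p\in B_1$. Apply the last
paragraph repeatedly, with $m=1,2,1,\dots$ We obtain $g_1\in\Gamma_1$,
$g_2\in\Gamma_2$, $g_3\in\Gamma_1,\dots$ such that, for $k_n=g_n\cdots g_1$,
the points $k_np$ lie alternately in $B_2$ and $B_1$ and have $0\le x\le1$.
No $g_n$ is a power of $T$, because $T$ preserves $B_1$ and $B_2$. So the $k_n$
are reduced words of different lengths, and the points $k_n^{-1}o$ are distinct.
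For odd $n$ we have, using~\eqref{pp},
\[k_np\in B_2\cap\{0\le x\le1\},\qquad k_no\in B_1\cup\{\infty\}.\]
These two subsets of $\Xb$ are compact and disjoint. As the curvature of $X$ is
bounded above by a negative constant, all geodesics joining them pass within a
fixed distance of $o$. Therefore the geodesic from $o$ to $p$ passes within
that distance of $k_n^{-1}o$ for every odd $n$. Since $\Gamma$ is discrete, $p$
lies in $\partial X$ and is a conical limit point.
\end{proof}

\begin{thm}\label{thm: gf}
The group $\Gamma$ is geometrically finite, and its maximal parabolic subgroups
are the conjugates of $\langle T\rangle=\langle\rho(\gamma)\rangle$.
\end{thm}

\begin{proof}
By Lemma~\ref{ident}, the open set $D\setminus\{\infty\}$ meets $\Gamma o$ only
in $\langle T\rangle o$, which accumulates only at $\infty$. Hence
$\Lambda\cap D=\{\infty\}$. It follows that $\Lambda\setminus\{\infty\}$ is a
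closed subset of $B_1\cup B_2$, so it is compact modulo $\langle T\rangle$,
and $\infty$ is a bounded parabolic point. By Lemma~\ref{cover}, every limit
point outside $\Gamma\infty$ is conical. So $\Gamma$ is geometrically finite and
its parabolic fixed points form the orbit $\Gamma\infty$. Their stabilizers are
given by Theorem~\ref{thm: discrete}.
\end{proof}

\section{The quotient is the tangent bundle}

By~\eqref{inv}, the function $|w_m|^2/u^2$ is $\Gamma_m$-invariant. We join
these two functions into one. Choose smooth convex functions $\eta,\kappa$ on
$\mathbb R$ such that $\eta(t)=|t|$ for $|t|\ge1$, $\kappa(h)=0$ for
$h\le100$, and $\kappa(h)/h\to\infty$ as $h\to\infty$. Define
\[\mu(w)=\eta(t)+\kappa(h)-101,\qquad F=\frac{h^2+\mu^2}{u^2}.\]
The function $F$ is smooth and $T$-invariant on $X$. Where $|w_m|<100$ we have
$\mu=|t|-101=\pm\im w_m$, and so $F=|w_m|^2/u^2$. By~\eqref{disc}, the
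restriction of $F$ to $O_m\cap X$ is therefore $\Gamma_m$-invariant.
Lemmas~\ref{ident} and~\ref{cover} now show that the restriction of $F$ to the
open set $D\cap X$ descends to a smooth function $f$ on all of $N$.

\begin{lem}\label{morse}
The function $f\co N\to[1,\infty)$ is proper. Its critical set is
$L=f^{-1}(1)$. This is a closed Lagrangian surface, and the Hessian of $f$ is
positive definite on its normal bundle.
\end{lem}

\begin{proof}
Put $s=\mu/h$ and $\sigma=y\sqrt{2/h}\in(-1,1)$, so that
\[F=\frac{1+s^2}{(1-\sigma^2)^2}.\]
Since $\mu$ is convex and $\mu(0)<0$,
\[h\,\partial_hs+t\,\partial_ts=\frac{h\,\partial_h\mu+t\,\partial_t\mu-\mu}{h}
\ge\frac{-\mu(0)}{h}>0 .\]
Moreover, $s$ does not depend on $y$, while $\partial_y\sigma\neq0$. Thus
$(s,\sigma)$ is a submersion on $X$. As a function of $(s,\sigma)$, $F$ has just
one critical point, a nondegenerate minimum of value $1$ at the origin. Hence the
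critical set of $F$ is the surface $\{y=0,\ \mu=0\}$, and the Hessian of $F$ is
positive definite in the normal directions.

With $d^c$ normalized by $d^ch=dt$, we have $d^c\log u=(dt+4y\,dx)/u$. On the
critical surface this form equals $dt/h$, which is closed there because it is
pulled back from the curve $\{\mu=0\}$ in the $w$-plane. So the surface is
Lagrangian. These local properties of $F$ pass to $f$.

It remains to prove properness. Fix $C\ge1$, and take $\delta$ as in (G2) for
both groups. A point of $\{f\le C\}$ has a lift in $D$. If the lift is in $O_m$,
we move it within $O_m$, by an element of $\Gamma_m$, so that
$\im\zeta_m\ge\delta$. Then, whether the lift is in $A$, $O_1$ or $O_2$, both
$\im\zeta_1$ and $\im\zeta_2$ are at least $\delta$. After applying a power of $T$
and using Lemma~\ref{root}, we find that the lift satisfies
\[0\le x\le1,\qquad |w_1|\ge\delta^2/4,\qquad|w_2|\ge\delta^2/4,\qquad F\le C.\]
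These conditions confine it to a compact subset of $X$. Indeed,
$\mu\le\sqrt C\,u\le\sqrt C\,h$, which bounds $w$ by the growth of $\eta$ and
$\kappa$, and then $2y^2\le h$ bounds $y$. The continuous function $h^2+\mu^2$
vanishes only at $w=\pm101i$, so it has a positive lower bound on our set, and so
does $u^2\ge(h^2+\mu^2)/C$. Thus $f$ is proper, and $L$ is compact.
\end{proof}

\begin{thm}\label{thm: tb}
The manifold $N$ deformation retracts onto $L$, and is diffeomorphic to the total
space of the tangent bundle of $M$.
\end{thm}

\begin{proof}
By Lemma~\ref{morse} and the Morse--Bott lemma~\cite{Bot}, for small
$\varepsilon>0$ the set $\{f\le1+\varepsilon\}$ is a closed tubular neighborhood of
$L$. Since $f$ is proper and has no critical points outside $L$, its gradient flow
identifies $\{f\ge1+\varepsilon\}$ with $f^{-1}(1+\varepsilon)\times[0,\infty)$
(see~\cite[\S3]{Mil}). So $N$ is diffeomorphic to the normal bundle of $L$, with
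$L$ as the zero section. In particular, $L$ is a connected closed surface with
fundamental group $\pi$, and hence is diffeomorphic to $M$. Because $L$ is
Lagrangian, the complex structure maps its tangent bundle isomorphically onto its
normal bundle.
\end{proof}

\section{Vanishing of the Toledo invariant}

Let $\omega_N$ be the K\"ahler form of $N$. By definition,
$\tau(\rho)=\frac1{2\pi}\int_M\varphi^*\omega_N$, where $\varphi\co M\to N$ is any
smooth map inducing $\rho$.

\begin{thm}\label{thm: tau}
$\tau(\rho)=0$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm: tb} we can choose $\varphi$ with image in $L$. Then
$\varphi^*\omega_N=0$, since $L$ is Lagrangian.
\end{proof}

Theorems~\ref{thm: discrete}, \ref{thm: gf}, \ref{thm: tb} and~\ref{thm: tau}
together prove Theorem~\ref{main}.

\end{document}
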